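\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\fld}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sm}{\setminus}
\newcommand{\BBB}{\mathfrak B}
\newcommand{\III}{\mathfrak I}
\newcommand{\defterm}[1]{\textbf{#1}}
\DeclareMathOperator{\cl}{cl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Opposite Vertices of Base Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Base polyhedron, generalized polymatroid, matroid intersection, basis exchange}
\subjclass[2020]{05B35, 52B40, 90C27}

\begin{document}

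\begin{abstract}
Frank conjectured that if a base polyhedron contains the origin and all its vertices lie in $\{-1,0,1\}^n$, then the negative of some vertex is again a vertex. We do not settle the conjecture in full. We show that it is equivalent to the same statement for generalized polymatroids, and we prove that statement for every generalized polymatroid that is closed under setting coordinates to zero. In combinatorial terms, any two matroids on a set $E$ have disjoint common independent sets $I,J$ such that $\cl_1(I)\cup\cl_2(J)=\cl_1(J)\cup\cl_2(I)=E$. Such sets can be found in polynomial time. We also prove the conjecture for translated Minkowski sums of two matroid base polytopes in two cases: when one matroid is a quotient of the other, and when the two are represented in characteristic zero by matrices that differ in one row.
\end{abstract}
\maketitle

\section{Introduction}

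A \defterm{base polyhedron} is a polytope of the form
\[\{x\in\Rr^E : x(X)\le f(X)\ \ \forall X\subseteq E,\ \ x(E)=f(E)\},\]
where $f$ is a submodular function on the subsets of a finite set $E$ and $f(\emptyset)=0$. These polytopes go back to Edmonds \cite{Edmonds70}, and they include the base polytopes of matroids. Their vertices are produced by the greedy algorithm, and two integral base polyhedra that meet have a common lattice point. It is much harder to tell when two of them have a common \emph{vertex}. The following conjecture, listed among the open problems of the Egerv\'ary Research Group \cite{Egres}, predicts one such situation.

\begin{conj}[Frank]\label{conj:frank}
Let $Q$ be a base polyhedron that contains $0$ and has all its vertices in $\{-1,0,1\}^E$. Then $Q$ has a vertex $v$ such that $-v$ is also a vertex.
\end{conj}

When no vertex has a zero coordinate, $Q$ is a translate of twice a matroid base polytope. The conjecture then says that the ground set splits into two bases, which follows from Edmonds' matroid partition theorem \cite{Edmonds65}. The difficulty lies in the zero coordinates. A point of $Q$ with several zeros is a vertex only if further inequalities are tight at it, and those inequalities say nothing about its negative.

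\emph{This paper does not prove Conjecture~\ref{conj:frank} in general.} It proves the conjecture for three families of polytopes, each built from a pair of matroids. We know of no earlier treatment of these cases, although the second is essentially a restatement of a classical theorem.

\begin{enumerate}
\item The conjecture is equivalent to its analogue for the generalized polymatroids of Frank and Tardos \cite{FT}. Our main result proves that analogue for every generalized polymatroid that is closed under setting coordinates to zero. These are the Minkowski differences $\{x-y\}$ of the independence polytopes of two \emph{arbitrary} matroids. The opposite vertices can be found in polynomial time. There is also a pair of opposite vertices whose support is as large as that of any lattice point of $Q\cap(-Q)$.

\item The conjecture holds for the translated sum of the base polytopes of a matroid and one of its quotients. This is the multiple exchange theorem of Brylawski, Greene and Woodall \cite{Brylawski,Greene,Woodall} in polyhedral form.

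\item The conjecture holds for the translated sum of the base polytopes of two matroids represented, in characteristic zero, by matrices that differ in one row.
\end{enumerate}

The closest earlier result to our main theorem is due to Kotlar and Ziv \cite{KZ}. They showed that if no element is spanned by two disjoint sets of other elements in either of two matroids, then the ground set is the union of two common independent sets. Our theorem needs no hypothesis on the matroids, and it yields theirs as a corollary. The proof combines two known ideas. The first is to recolor so that each color class has only one kind of constraint to repair, as Bl\'azsik and Lemons \cite{BL} do for hypergraphs with bipartite $1$-intersection graph. The second is the monotonicity of distances in exchange graphs, familiar from matroid partition algorithms \cite{Cunningham,FM}.

The article is organized as follows.

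Section~\ref{sec:background} collects the facts that we use about matroids and generalized polymatroids.

In Section~\ref{sec:forms}, we show that the conjecture is equivalent both to its version for generalized polymatroids and to an approximate version (Proposition~\ref{prop:forms}).

Section~\ref{sec:difference} treats differences of independence polytopes. We describe a procedure that turns a lattice point $v$ of $Q\cap(-Q)$ into a vertex of $Q$ while preserving the closures that certify that $-v$ is a vertex (Proposition~\ref{prop:oneside}). Running it twice gives the main result (Theorem~\ref{thm:main}).

Section~\ref{sec:sums} treats sums of two base polytopes (Proposition~\ref{prop:flag} and Theorem~\ref{thm:adjacent}).

Some remaining problems are listed in Section~\ref{sec:further}.

\section{Background: Matroids and generalized polymatroids}\label{sec:background}

Throughout, $E$ is a set of $n$ elements. We write $\one_X$ for the characteristic vector of $X\subseteq E$, and put $\one=\one_E$, $\ee_z=\one_{\{z\}}$ and $x(X)=\sum_{z\in X}x_z$. We abbreviate $X\cup\{z\}$ and $X\sm\{z\}$ to $X+z$ and $X-z$.

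\subsection{Matroids}

We follow the terminology of \cite{Oxley}. The \defterm{independence polytope} $\III(M)$ and the \defterm{base polytope} $\BBB(M)$ of a matroid $M$ are the convex hulls of the characteristic vectors of its independent sets and of its bases. If $I$ is independent and $x\in\cl(I)$, then there is a unique minimal subset of $I$ that spans $x$. It is $\{x\}$ when $x\in I$, and otherwise it forms a circuit together with $x$.

\begin{thm}[\textbf{Multiple symmetric exchange} \cite{Brylawski,Greene,Woodall}]\label{thm:exchange}
Let $B,B'$ be bases of a matroid and let $X\subseteq B\sm B'$. Then there is a set $Y\subseteq B'\sm B$ such that $(B\sm X)\cup Y$ and $(B'\sm Y)\cup X$ are both bases.
\end{thm}

\subsection{Generalized polymatroids}

An integral \defterm{generalized polymatroid}, or \defterm{g-polymatroid}, is a polytope
\begin{equation}\label{eq:gpoly}
Q=\{x\in\Rr^E : -g(X)\le x(X)\le f(X)\ \ \forall X\subseteq E\},
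\end{equation}
where $f,g$ are integer-valued submodular functions that vanish on $\emptyset$ and satisfy
\[f(X)+g(Y)\ge f(X\sm Y)+g(Y\sm X)\qquad\text{for all }X,Y\subseteq E.\]
All g-polymatroids below are integral. The following facts are standard; see \cite{FT} or \cite[Chapter~14]{Frank}.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G:basic} The vertices of $Q$ are lattice points, and each edge is parallel to some $\ee_z$ or $\ee_z-\ee_{z'}$. Moreover, $f(X)=\max_{x\in Q}x(X)$ and $-g(X)=\min_{x\in Q}x(X)$.
\item\label{G:closed} Integral boxes and the polytopes $\III(M)$ and $\BBB(M)$ are g-polymatroids. The class is closed under negation, integral translation, direct products, Minkowski sums, and nonempty intersection with the hyperplane $x(E)=0$.
\item\label{G:base} The integral base polyhedra are the g-polymatroids on which $x(E)$ is constant.
\item\label{G:sum} Every lattice point of a Minkowski sum of two g-polymatroids is a sum of lattice points of the summands.
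\end{enumerate}

\begin{lem}\label{lem:vertex}
If a lattice point $v$ of a g-polymatroid $Q$ is not a vertex, then $v+d$ and $v-d$ both lie in $Q$ for some nonzero vector $d$ of the form $\ee_z$ or $\ee_z-\ee_{z'}$.
\end{lem}

\begin{proof}
The smallest face containing $v$ has an edge. Let $d$ be its direction, normalized as in~\ref{G:basic}. The inequalities of~\eqref{eq:gpoly} that are tight at $v$ stay tight at $v\pm d$. The others have slack at least $1$ at $v$, and $|d(X)|\le1$ for all $X$.
\end{proof}

\section{Equivalent forms of the conjecture}\label{sec:forms}

\begin{defn}
A g-polymatroid $Q$ is \defterm{centered} if $0\in Q\subseteq[-1,1]^E$. It has \defterm{opposite vertices} if $v$ and $-v$ are both vertices of $Q$ for some $v$. We allow $v=0$.
\end{defn}

A natural first attempt at Conjecture~\ref{conj:frank} is to take any lattice point of $Q\cap(-Q)$ with largest support. This fails already in dimension three.

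\begin{example}\label{ex:triangle}
Let $Q$ be the centered g-polymatroid cut out of $[-1,1]^3$ by
\[x_1+x_2\le1,\qquad x_1+x_3\le1,\qquad x_1+x_2+x_3\le1,\qquad x_2+x_3\ge-1.\]
A vector in $\{-1,1\}^3$ has two equal coordinates, so either it or its negative lies outside $Q$. Thus $v=(1,-1,0)$ has largest support among the lattice points of $Q\cap(-Q)$. It is a vertex of $Q$, but $-v$ is the midpoint of the points $(-1,1,\pm1)\in Q$. On the other hand, $\pm(0,1,-1)$ are opposite vertices.
\end{example}

\begin{prop}\label{prop:forms}
The following statements are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{form:base} Every centered base polyhedron has opposite vertices; that is, Conjecture~\ref{conj:frank} holds.
\item\label{form:g} Every centered g-polymatroid has opposite vertices.
\item\label{form:approx} For every $\varepsilon>0$ and all sufficiently large $n$, every centered base polyhedron in $\Rr^n$ has vertices $v,w$ with $\|v+w\|_1\le\varepsilon n$.
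\end{enumerate}
\end{prop}

\begin{proof}
The implications \ref{form:g}$\implies$\ref{form:base}$\implies$\ref{form:approx} are clear.
\medskip

\ref{form:approx}$\implies$\ref{form:base}: Suppose that $Q\subseteq\Rr^n$ violates~\ref{form:base}. The $m$-fold product $Q^m\subseteq\Rr^{mn}$ is a centered base polyhedron. Any two of its vertices $v,w$ satisfy $\|v+w\|_1\ge m$, because each factor contributes a positive integer. This contradicts~\ref{form:approx} for $\varepsilon<1/n$.
\medskip

\ref{form:base}$\implies$\ref{form:g}: Let $Q$ be a centered g-polymatroid, and let $Q'$ be the set of points of $Q\times Q\times Q$ with coordinate sum zero. By~\ref{G:closed} and~\ref{G:base}, $Q'$ is a centered base polyhedron, so it has opposite vertices $\pm(v^1,v^2,v^3)$.

Suppose that $Q$ has no opposite vertices. Then for each $k$, at least one of $\pm v^k$ is not a vertex of $Q$. After renumbering and a global change of sign, we may assume that neither $v^1$ nor $v^2$ is a vertex. Let $d^1,d^2$ be the vectors given by Lemma~\ref{lem:vertex}. Some nonzero vector $d=(\alpha d^1,\beta d^2,0)$ with $|\alpha|,|\beta|\le1$ has coordinate sum zero. Then $(v^1,v^2,v^3)\pm d\in Q'$, a contradiction.
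\end{proof}

\section{Differences of independence polytopes}\label{sec:difference}

In this section $M_1$ and $M_2$ are arbitrary matroids on $E$, with rank functions $r_1,r_2$ and closure operators $\cl_1,\cl_2$. We study the centered g-polymatroid
\[Q(M_1,M_2)=\{x-y : x\in\III(M_1),\ y\in\III(M_2)\}.\]
By~\ref{G:basic}, it is described by the inequalities
\begin{equation}\label{eq:difference}
-r_2(X)\le x(X)\le r_1(X)\qquad(X\subseteq E).
\end{equation}

\subsection{Lattice points and vertices}

These polytopes have an intrinsic characterization.

\begin{prop}\label{prop:zeroing}
A centered g-polymatroid has the form $Q(M_1,M_2)$ if and only if it is closed under setting coordinates to zero.
\end{prop}

\begin{proof}
Independence polytopes are closed under this operation, and hence so is $Q(M_1,M_2)$. Conversely, suppose that $Q$ is centered and closed under it. By~\ref{G:basic}, the functions $f,g$ of~\eqref{eq:gpoly} are nondecreasing and are at most $1$ on singletons. They are also integer-valued and submodular, so they are matroid rank functions. Now compare~\eqref{eq:gpoly} with~\eqref{eq:difference}.
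\end{proof}

\begin{defn}
A \defterm{packing} is an ordered pair $(I,J)$ of disjoint sets, each of which is independent in both $M_1$ and $M_2$. An element $z$ is \defterm{free} for $(I,J)$ if $z\notin\cl_1(I)\cup\cl_2(J)$.
\end{defn}

By~\eqref{eq:difference}, the lattice points of $Q(M_1,M_2)\cap(-Q(M_1,M_2))$ are exactly the vectors $\one_I-\one_J$ for packings $(I,J)$. Negation corresponds to replacing $(I,J)$ by $(J,I)$. The two packings usually have different free elements.

\begin{lem}\label{lem:nofree}
If a packing $(I,J)$ has no free element, then $v=\one_I-\one_J$ is a vertex of $Q(M_1,M_2)$.
\end{lem}

\begin{proof}
Suppose that $v=(x+x')/2$ with $x,x'\in Q(M_1,M_2)\subseteq[-1,1]^E$. Then $x$ and $x'$ agree with $v$ on $I\cup J$. Let $z\notin I\cup J$. If $z\in\cl_1(I)$, then~\eqref{eq:difference} with $X=I+z$ gives $x_z,x'_z\le0$. If $z\in\cl_2(J)$, then~\eqref{eq:difference} with $X=J+z$ gives $x_z,x'_z\ge0$. In either case $x_z=x'_z=0$.
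\end{proof}

\subsection{Removing free elements}

The next proposition removes the free elements of $(I,J)$ without creating any for $(J,I)$.

\begin{prop}\label{prop:oneside}
For every packing $(I,J)$, there is a packing $(I',J')$ with no free element such that
\[\cl_2(I')\supseteq\cl_2(I)\quad\text{and}\quad\cl_1(J')\supseteq\cl_1(J).\]
In particular, $|I'|\ge|I|$ and $|J'|\ge|J|$. Given independence oracles, $(I',J')$ can be found in polynomial time.
\end{prop}

\begin{proof}
We modify $(I,J)$ repeatedly, as long as it has a free element $z$. Since $z$ is free, it lies outside $I\cup J$, and
\begin{equation}\label{eq:free}
I+z\text{ is independent in }M_1,\qquad J+z\text{ is independent in }M_2.
\end{equation}
If $z\notin\cl_2(I)$, we add $z$ to $I$. Otherwise, if $z\notin\cl_1(J)$, we add $z$ to $J$. By~\eqref{eq:free}, the result is a packing. We call such a step an \defterm{augmentation}. There are at most $n$ augmentations in all.

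It remains to treat the case that $z$ lies in $W=\cl_2(I)\cap\cl_1(J)$. For $x\in W$, let $\Gamma_I(x)$ be the minimal subset of $I$ that spans $x$ in $M_2$, and let $\Gamma_J(x)$ be the minimal subset of $J$ that spans $x$ in $M_1$. Form a digraph on $E$ with an arc $x\to y$ whenever $x\in W$ and $y\in\Gamma_I(x)\cup\Gamma_J(x)$. Let $d(x)$ be the length of a shortest directed path from $x$ to $E\sm W$, and put $d(x)=n$ if there is no such path. Then
\begin{equation}\label{eq:arc}
d(x)\le d(y)+1\qquad\text{for every arc }x\to y.
\end{equation}

\noindent\textbf{Claim 1:} $d(z)<n$.

Otherwise, the set $A$ of elements reachable from $z$ is contained in $W$. For each $x\in A$ we then have $\Gamma_I(x)\subseteq I\cap A$ and $\Gamma_J(x)\subseteq J\cap A$. Hence
\[r_2(A)=|I\cap A|\quad\text{and}\quad r_1(A)=|J\cap A|.\]
But $z\in A$, so~\eqref{eq:free} gives $r_1(A)\ge|I\cap A|+1$ and $r_2(A)\ge|J\cap A|+1$. Adding these two inequalities gives a contradiction, which proves the claim.
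\medskip

Thus there is an arc $z\to y$ with $d(y)=d(z)-1$. Suppose that $y\in\Gamma_I(z)$. (The case $y\in\Gamma_J(z)$ is obtained by interchanging $I$ with $J$ and $M_1$ with $M_2$.) We replace $I$ by $I^*=I-y+z$, and call this step a \defterm{push}. The set $I^*$ is independent in $M_1$ by~\eqref{eq:free}. Since $y$ lies on the $M_2$-circuit $\Gamma_I(z)+z$, the set $I^*$ is also independent in $M_2$, and $\cl_2(I^*)=\cl_2(I)$. Therefore $(I^*,J)$ is a packing with the same set $W$. Let $d^*$ be its distance function.
\medskip

\noindent\textbf{Claim 2:} $d^*(x)\ge d(x)$ for all $x\in E$.

Since $d$ vanishes on $E\sm W$ and is at most $n$, it suffices to show that $d(x)\le d(w)+1$ for every arc $x\to w$ of the new digraph. The sets $\Gamma_J(x)$ do not change, and neither does $\Gamma_I(x)$ when $y\notin\Gamma_I(x)$. If $y\in\Gamma_I(x)$, then
\[\Gamma_{I^*}(x)\subseteq\big(\Gamma_I(x)\cup\Gamma_I(z)\cup\{z\}\big)-y,\]
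because the right-hand side is a subset of $I^*$ that spans $y$, and hence $x$, in $M_2$. So any arc $x\to w$ that was not present before has $y\in\Gamma_I(x)$ and $w\in\Gamma_I(z)+z$. Applying~\eqref{eq:arc} in the old digraph, we obtain
\[d(x)\le d(y)+1=d(z)\le d(w)+1,\]
which proves the claim.
\medskip

Now consider $\Phi=\sum_{x\in I\cup J}d(x)$, which lies between $0$ and $n^2$. A push replaces $y$ by $z$ in this sum, where $d(z)=d(y)+1$, and by Claim~2 it lowers no distance. Hence every push increases $\Phi$, and at most $n^2$ pushes can occur in a row.

The procedure therefore stops after $O(n^3)$ steps, each of which takes polynomial time. When it stops, there is no free element. No step shrinks $\cl_2(I)$ or $\cl_1(J)$.
\end{proof}

\begin{thm}\label{thm:main}
For any matroids $M_1,M_2$ on $E$ and any packing $(I_0,J_0)$, one can find in polynomial time a packing $(I,J)$ with $|I|\ge|I_0|$, $|J|\ge|J_0|$ and
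\begin{equation}\label{eq:main}
\cl_1(I)\cup\cl_2(J)=\cl_1(J)\cup\cl_2(I)=E.
\end{equation}
Consequently, every centered g-polymatroid $Q$ that is closed under setting coordinates to zero has opposite vertices. They may be chosen to have largest support among all lattice points of $Q\cap(-Q)$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:oneside} to $(J_0,I_0)$. This produces a packing $(J_1,I_1)$ with $\cl_1(J_1)\cup\cl_2(I_1)=E$. Apply it again to $(I_1,J_1)$. This produces a packing $(I,J)$ with $\cl_1(I)\cup\cl_2(J)=E$ and
\[\cl_1(J)\cup\cl_2(I)\supseteq\cl_1(J_1)\cup\cl_2(I_1)=E.\]
Neither application decreases the size of either set.

By Proposition~\ref{prop:zeroing}, we may write $Q=Q(M_1,M_2)$. Lemma~\ref{lem:nofree} shows that $\pm(\one_I-\one_J)$ are both vertices. For the last assertion, start from a packing that maximizes $|I_0|+|J_0|$.
\end{proof}

\begin{example}
Let $M_1$ be the graphic matroid of $K_4$, and let $M_2$ be the partition matroid whose parallel classes are the three perfect matchings. Each matroid separately has two disjoint bases. However, the common bases are the four stars, and any two stars meet, so no packing covers $E$. If $I$ is a star and $J$ consists of two edges of the complementary triangle, then $(I,J)$ satisfies~\eqref{eq:main}. Thus zero coordinates can be unavoidable even when neither matroid alone forces them.
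\end{example}

By adding slack coordinates, we obtain base polyhedra to which Conjecture~\ref{conj:frank} applies as originally stated.

\begin{cor}\label{cor:base}
Let $F$ be a set disjoint from $E$ with $|F|\ge|E|$. Then Conjecture~\ref{conj:frank} holds for the base polyhedron
\[\{(x,y)\in Q(M_1,M_2)\times[-1,1]^F : x(E)+y(F)=0\}.\]
\end{cor}

\begin{proof}
Let $\pm v$ be opposite vertices of $Q(M_1,M_2)$. Choose $w\in\{-1,0,1\}^F$ with at most one zero coordinate and $w(F)=-v(E)$. On any segment of the base polyhedron with midpoint $(v,w)$, the coordinates in $E$ and in the support of $w$ are constant. The remaining coordinate, if there is one, is constant because the total sum is. So $(v,w)$ is a vertex, and likewise so is $(-v,-w)$.
\end{proof}

We also obtain a form of the theorem of Kotlar and Ziv \cite{KZ} that applies to all pairs of matroids. Under their hypothesis, no element can be left uncovered.

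\begin{cor}\label{cor:KZ}
Some packing $(I,J)$ of maximum total size has the property that every element outside $I\cup J$ lies in $\cl_1(I)\cap\cl_1(J)$ or in $\cl_2(I)\cap\cl_2(J)$.
\end{cor}

\begin{proof}
Take a packing of maximum total size that satisfies~\eqref{eq:main}, and let $z\notin I\cup J$. If $z\notin\cl_1(I)$, then $z\in\cl_2(J)$ by~\eqref{eq:main}, and $z\in\cl_2(I)$ by maximality. The case $z\notin\cl_1(J)$ is symmetric.
\end{proof}

\section{Sums of two base polytopes}\label{sec:sums}

For matroids $N,N'$ on $E$, let
\[B(N,N')=\BBB(N)+\BBB(N')-\one.\]
This is a base polyhedron in $[-1,1]^E$. By~\ref{G:sum}, its lattice points are the vectors $\one_I+\one_{I'}-\one$, where $I$ is a basis of $N$ and $I'$ is a basis of $N'$. In particular, it contains $0$ if and only if some basis of $N$ is the complement of a basis of $N'$.

\subsection{Quotients}

Recall that $N$ is a \defterm{quotient} of $N'$ if $N=M/X$ and $N'=M\sm X$ for some matroid $M$ on $E\sqcup X$. We may assume that $X$ is independent and $E$ is spanning in $M$ \cite[\S7.3]{Oxley}.

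\begin{prop}\label{prop:flag}
If $N$ is a quotient of $N'$ and $0\in B(N,N')$, then $B(N,N')$ has opposite vertices.
\end{prop}

\begin{proof}
Let $I$ be a basis of $N$ such that $E\sm I$ is a basis of $N'$. Then $I\cup X$ and $E\sm I$ are disjoint bases of $M$. Theorem~\ref{thm:exchange} gives a partition $E\sm I=Z\sqcup J$ such that $I\cup Z$ and $J\cup X$ are bases of $M$. Thus $I$ and $J$ are bases of $N$, while $I\cup Z$ and $J\cup Z$ are bases of $N'$. It follows that $v=\one_I-\one_J$ and $-v$ both lie in $B(N,N')$.

If $v$ were not a vertex, then Lemma~\ref{lem:vertex} would give distinct $z,z'\in Z$ with $v+\ee_z-\ee_{z'}\in B(N,N')$. This point equals $1$ on $I+z$, so $I+z$ would lie in a basis of $N$, which is impossible. The same argument applies to $-v$.
\end{proof}

\subsection{Adjacent matroids}

\begin{defn}
Two matroids $N,N'$ of rank $r$ on $E$ are \defterm{adjacent} over a field $\fld$ if they are represented by $r\times n$ matrices over $\fld$ that agree outside the last row.
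\end{defn}

For example, identifying two distinct vertices of a connected graph, in two different ways, produces two graphic matroids that are adjacent over $\mathbb{Q}$.

Fix adjacent matroids $N,N'$ with $0\in B(N,N')$, so that $n=2r$. Stack the $r-1$ common rows and the two last rows into one matrix, with columns $a_e\in V=\fld^{r+1}$ for $e\in E$. Let $a_p,a_q$ be the last two standard basis vectors of $V$, and let $M$ be the matroid of all these vectors on $E+p+q$. We choose the labels $p,q$ so that, for $I\subseteq E$,
\begin{equation}\label{eq:ports}
\begin{aligned}
I\text{ is a basis of }N&\iff I+p\text{ is a basis of }M,\\
I\text{ is a basis of }N'&\iff I+q\text{ is a basis of }M.
\end{aligned}
\end{equation}
Call $I$ \defterm{common} if it is a basis of both $N$ and $N'$. Call $I$ \defterm{admissible} if one of $I$ and $E\sm I$ is a basis of $N$ and the other is a basis of $N'$. Admissible sets exist, because $0\in B(N,N')$.

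\begin{lem}\label{lem:twozeros}
Let $E=C\sqcup C'\sqcup\{z,z'\}$. Suppose that one of $C+z$ and $C+z'$ is a basis of $N$, that the other is a basis of $N'$, and that they are not both common. Then $v=\one_C-\one_{C'}$ is a vertex of $B(N,N')$.
\end{lem}

\begin{proof}
We have $v=\one_{C+z}+\one_{C+z'}-\one\in B(N,N')$. If $v$ is not a vertex, then Lemma~\ref{lem:vertex} shows that both points $v\pm(\ee_z-\ee_{z'})$ lie in $B(N,N')$. These are $2\cdot\one_{C+z}-\one$ and $2\cdot\one_{C+z'}-\one$, so both sets are common.
\end{proof}

The next lemma is a standard property of null designs (compare \cite{GJ}). It is the only place where the characteristic matters.

\begin{lem}\label{lem:null}
Let $|E|=2r$ with $r\ge1$, and let $\eta$ be a function from the $r$-subsets of $E$ to a field of characteristic zero. Suppose that
\begin{equation}\label{eq:null}
\sum_{e\notin C}\eta(C+e)=0\qquad\text{whenever }|C|=r-1.
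\end{equation}
Then $\eta(E\sm I)=(-1)^r\eta(I)$ for every $r$-subset $I$.
\end{lem}

\begin{proof}
For $S\subseteq E$, put $\hat\eta(S)=\sum_{I\supseteq S}\eta(I)$. If $|S|<r$, then summing~\eqref{eq:null} over all $C\supseteq S$ gives $(r-|S|)\hat\eta(S)=0$, so $\hat\eta(S)=0$. By inclusion--exclusion,
\[\eta(E\sm I)=\sum_{S\subseteq I}(-1)^{|S|}\hat\eta(S)=(-1)^r\eta(I).\qedhere\]
\end{proof}

\begin{prop}\label{prop:path}
Suppose that $\fld$ has characteristic zero and that no two common sets are complementary. Then for every admissible set $I$, there is a sequence $I=I_0,I_1,\dots,I_m=E\sm I$ of admissible sets with $|I_k\sm I_{k+1}|=1$ for all $k$.
\end{prop}

\begin{proof}
For $a\in V$, write $a'=(a,0)$ and $a''=(0,a)$ in $V\oplus V$. Order $E$, identify $\bigwedge^{2r+2}(V\oplus V)$ with $\fld$, and consider the polynomial
\[\Psi(x,y)=\Big(\bigwedge_{e\in E}(x_ea'_e+y_ea''_e)\Big)\wedge\big(a'_p\wedge a''_q+a'_q\wedge a''_p\big).\]
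A nonzero term in its expansion uses $r+1$ vectors from each copy of $V$. Hence
\[\Psi(x,y)=\sum_{|I|=r}\eta(I)\prod_{e\in I}x_e\prod_{e\notin I}y_e,\]
where
\[\eta(I)=\pm\det(a_I,a_p)\det(a_{E\sm I},a_q)\pm\det(a_I,a_q)\det(a_{E\sm I},a_p).\]
If both summands were nonzero, then $I$ and $E\sm I$ would both be common. So no cancellation occurs, and~\eqref{eq:ports} shows that $\eta(I)\ne0$ exactly when $I$ is admissible.

For $t\in\fld$, the linear map given by $a'\mapsto a'$ and $a''\mapsto a''+ta'$ has determinant $1$. It fixes the last factor of $\Psi$, because $a'_p\wedge a'_q+a'_q\wedge a'_p=0$. Therefore $\Psi(x+ty,y)=\Psi(x,y)$. Differentiating at $t=0$ gives $\sum_ey_e\,\partial\Psi/\partial x_e=0$, which is~\eqref{eq:null}.

Join two admissible sets by an edge if they share $r-1$ elements, and let $K$ be the connected component of the given set $I$. For each $C$, the admissible sets of the form $C+e$ are pairwise joined, so either all or none of them lie in $K$. Thus the function that equals $\eta$ on $K$ and $0$ elsewhere also satisfies~\eqref{eq:null}. By Lemma~\ref{lem:null}, it is nonzero at $E\sm I$. That is, $E\sm I\in K$.
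\end{proof}

\begin{thm}\label{thm:adjacent}
If $N$ and $N'$ are adjacent over a field of characteristic zero and $0\in B(N,N')$, then $B(N,N')$ has opposite vertices with at most two zero coordinates.
\end{thm}

\begin{proof}
We distinguish three cases.
\medskip

\noindent\textbf{Case 1:} For some $I$, both $I$ and $E\sm I$ are common.

Then $\pm(2\cdot\one_I-\one)$ lie in $B(N,N')$. They are vertices of the cube, and hence of $B(N,N')$.
\medskip

\noindent\textbf{Case 2:} For some admissible $I$, neither $I$ nor $J=E\sm I$ is common.

Interchanging $I$ and $J$ if necessary, we may assume that $I+p$ and $J+q$ are bases of $M$, while $I+q$ and $J+p$ are not. Apply Theorem~\ref{thm:exchange} to the two bases, with $X=\{p\}$. The element exchanged for $p$ cannot be $q$, so there is some $z\in J$ such that $I+z$ and $J-z+p+q$ are bases of $M$. Likewise, there is some $z'\in I$ such that $J+z'$ and $I-z'+p+q$ are bases of $M$.

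Put $C=I-z'$ and $C'=J-z$. Then $C+p+q$ and $C+z+z'$ are bases of $M$. Applying Theorem~\ref{thm:exchange} to them, with $X=\{q\}$, shows that one of $C+z$ and $C+z'$ is a basis of $N$ and the other is a basis of $N'$. Since $C+z'=I$ is not common, Lemma~\ref{lem:twozeros} shows that $\one_C-\one_{C'}$ is a vertex. The same argument applies to the bases $C'+p+q$ and $C'+z+z'$, because $C'+z=J$ is not common. So $\one_{C'}-\one_C$ is a vertex too.
\medskip

\noindent\textbf{Case 3:} For every admissible $I$, exactly one of $I$ and $E\sm I$ is common.

Choose an admissible set that is common. By Proposition~\ref{prop:path}, it is joined through admissible sets to its complement, which is not common. Along the way we find two consecutive admissible sets $C+z$ and $C+z'$, of which the first is common and the second is not. Put $C'=E\sm(C+z+z')$. Passing to complements, we see that $C'+z'$ is not common and $C'+z$ is common. All four sets are admissible, so each is a basis of $N$ or of $N'$. Lemma~\ref{lem:twozeros} therefore applies to both $C$ and $C'$, and $\pm(\one_C-\one_{C'})$ are vertices.
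\end{proof}

\section{Further questions}\label{sec:further}

\begin{enumerate}
\item Conjecture~\ref{conj:frank} remains open in general, even for the polytopes $B(N,N')$. A push removes an element from $I$ or from $J$, and in $Q(M_1,M_2)$ this never destroys feasibility. In an arbitrary g-polymatroid it can. What should replace the push?

\item Does Theorem~\ref{thm:adjacent} hold in positive characteristic, or for an arbitrary matroid $M$ satisfying~\eqref{eq:ports}? Only Proposition~\ref{prop:path} uses the representation. It is a connectivity statement about pairs of bases, and such statements need care: Larson \cite{Larson} found a binary matroid whose partitions into two bases are not all connected by symmetric exchanges.

\item Can the slack coordinates in Corollary~\ref{cor:base} be removed? This would prove the conjecture for the submodular functions $f(X)=\min\{r_1(X),r_2(E\sm X)\}$.

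\item Does Corollary~\ref{cor:KZ} extend to $k\ge3$ sets? That is, do any two matroids have $k$ disjoint common independent sets such that every uncovered element is spanned by each of them in $M_1$, or by each of them in $M_2$? A positive answer would prove the conjecture of Kotlar and Ziv \cite{KZ} on partitions into $k$ common independent sets.
\end{enumerate}

\end{document}
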